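\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}
\newenvironment{proof}{\begin{trivlist}\item[]{\sc Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Sets avoiding integral distances:\\ volume versus diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Keywords:} excluded distances, integral distances, Erd\H{o}s-type problems, entropy\\
\textbf{MSC:} 52C10, 42B10, 11B30

\begin{abstract}
\noindent
Let $F_d(R)$ be the supremum of the volumes of subsets of $\R^d$ of diameter at most $R$ in which no distance is a positive integer. Fourier analytic bounds for problems of this kind stop at the exponent $d/2+O(1)$, and the exponent $d/2$ is attained once the integers may be perturbed slightly. We show that for the integers themselves this barrier can be broken by an amount proportional to the dimension: $F_d(R)=O_d(R^{(1/2-c)d})$ for all large $d$, with an absolute constant $c>0$. The proof combines additive combinatorics, the Gaussian channel, and a cancellation estimate whose constants do not depend on $d$. In three dimensions we determine the exponent: the volume never exceeds the diameter, and the order $R/\log^2R$ is attained.
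\end{abstract}

\section{Introduction}

How much volume can a set of diameter $R$ have if none of its distances is a positive integer? The planar question goes back to Erd\H{o}s, Graham and S\'ark\"ozy, see \cite[Problem 953]{Bloom}. In dimension $d\ge2$ such a set has density zero \cite{FKW}, but its volume need not stay bounded. Indeed, Kurz and Mishkin \cite{KM} determined the supremum of the volumes of open sets of this kind with $n\ge2$ connected components, and it is proportional to $n$. Their configurations come from Weyl's equidistribution theorem, with no control on the diameter.

More is known about a discrete variant. Let $N_d(R,\delta)$ be the largest number of points in a ball of radius $R$ whose mutual distances differ from every integer by at least $\delta$. In the plane, S\'ark\"ozy \cite{Sar} found $R^{1/2-\varepsilon}$ such points when $\delta$ is small, and Konyagin \cite{Kon} proved the upper bound $O_\delta(R^{1/2})$. Goenka and Moore \cite{GM} recently extended both methods. They construct $R^{1-\varepsilon}$ points for $d=3$, and a linear number for $d\ge4$. Their upper bound has exponent $d/2$ if $d\equiv3\pmod 4$, and otherwise $(d-1)/2$, up to a logarithm. The constants depend on $\delta$, so these upper bounds do not control the volume of a set made of very small pieces. We recall an announcement by Chojecki, in the discussion of \cite[Problem 953]{Bloom}, of the bound $O(R^{1/2})$ for the planar volume problem. It is not used here.

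We write $F_d(R)$ for the supremum of the volumes of open sets in $\R^d$ of diameter at most $R$ that avoid integral distances. Our main result, Theorem~\ref{thm:main}, is that there are absolute constants $c>0$ and $d_0$ with
$$F_d(R)=O_d\bigl(R^{(1/2-c)d}\bigr)\qquad\text{for all }d\ge d_0 .$$
We also show in Theorem~\ref{thm:three} that $R/\log^2R\ll F_3(R)\le R$. Thus the exponent $(d-1)/2$ suggested by Konyagin's method is correct in three dimensions, and fails in high dimensions by a fixed proportion.

The main proof uses several known ideas. Uniformizing a measure along a tree and shifting its scales by dilations belongs to Bourgain's sum-product method \cite{Bou}. Attaching a subspace to each scale is due to Hochman \cite{Hoc}; we use covariance matrices instead, by way of the identity of Guo, Shamai and Verd\'u \cite{GSV}. Decomposing a measure into pieces of small covariance is in the spirit of Eldan \cite{Eld}. The final cancellation follows Dolgopyat's method in the form of Dyatlov and Jin \cite{DJ}, see also \cite{BLT}. The additional difficulty here is to keep every exponent independent of $d$.

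Section~\ref{sec:obs} fixes notation and explains why the exponent $d/2$ is a barrier. Section~\ref{sec:three} treats dimension three, and Section~\ref{sec:high} proves the main result. Open questions are collected in Section~\ref{sec:concl}, and two routine estimates are deferred to the Appendix.

\section{General observations and basic notation}\label{sec:obs}

We write $|A|$ for the Lebesgue measure of $A$, $B(x,\rho)$ for an open ball, $e(s)=e^{2\pi is}$, and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The set $\lambda A$ is the dilate of $A$ by $\lambda$. Constants in $O(\cdot)$ and $\ll$ are absolute unless a subscript says otherwise.

The distance set of a compact set is compact. So if a compact set avoids integral distances, then so does a closed neighbourhood of it. By inner regularity, our upper bounds therefore hold for all measurable sets, and in proving them we may assume that the closure of the set avoids integral distances. Placing balls of radius $\delta/2$ around the points of a discrete configuration gives
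\begin{equation}\label{eq:discrete}
\delta^dN_d(R,\delta)\ll_d F_d(2R+1).
\end{equation}
In particular $F_d(R)\gg_dR$ for $d\ge4$, by \cite{GM}.

The next example shows that an exponent below $d/2$ has to come from the exact positions of the integers.

\begin{example}\label{ex}
Let $0<\varepsilon<1$, and let $\PP$ be the union of the balls of radius $\varepsilon/4$ centered at the points of $\sqrt R\,\Z^d\cap B(0,R/4)$. For large $R$ it has diameter at most $R$ and volume $\gg_{d,\varepsilon}R^{d/2}$. The distances between centers are numbers $\sqrt{Rj}\le R/2$ with $j\in\Z$, and distinct ones differ by at least $1$. Hence $\PP$ omits a distance in $[k,k+\varepsilon]$ for every integer $k\ge1$.
\end{example}

\section{Dimension three}\label{sec:three}

The upper bound uses positivity of the Fourier transform, as in \cite{Kon}, together with two applications of Poisson summation.

\begin{lemma}\label{lem:up3}
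$F_3(R)\le R$ for all $R\ge1$.
\end{lemma}
\begin{proof}
Let $\PP$ be admissible, and let $0\le f\le1$ be smooth with compact support in $\PP$. With $\sigma$ the uniform probability measure on the unit sphere, put, for real $r$ and $\rho$,
$$g(r)=\iint f(x)f(x+r\omega)\,dx\,d\sigma(\omega),\qquad \Psi(\rho)=4\pi\rho^2\int|\hat f(\rho\omega)|^2d\sigma(\omega).$$
The function $g$ vanishes near every nonzero integer, and $\Psi\ge0$ is even and rapidly decreasing. Since $\hat\sigma(\xi)=\sin(2\pi|\xi|)/(2\pi|\xi|)$, we have
$$rg(r)=\frac1{4\pi i}\int_\R\frac{\Psi(\rho)}{\rho}\,e(\rho r)\,d\rho,\qquad (rg(r))'=\frac12\int_\R\Psi(\rho)e(\rho r)\,d\rho .$$
For $0<\theta<1$, Poisson summation yields
$$\sum_{k\in\Z}\frac{\Psi(k+\theta)}{k+\theta}=0,\qquad\sum_{k\in\Z}\Psi(k+\theta)=2g(0).$$
Only the terms with $k\le-1$ in the first sum can be negative. So $\Psi(\theta)/\theta\le(2g(0)-\Psi(\theta))/(1-\theta)$, that is, $\Psi(\theta)\le2\theta g(0)\le2\theta\int f$. On the other hand, for $\theta=1/(4R)$,
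$$\Psi(\theta)=4\pi\theta^2\iint f(x)f(y)\frac{\sin(2\pi\theta|x-y|)}{2\pi\theta|x-y|}\,dx\,dy\ge8\theta^2\Bigl(\int f\Bigr)^2 .$$
Hence $\int f\le R$. Now let $f$ increase to $1_\PP$.
\end{proof}

As in \cite{Sar,GM}, we construct examples by making the square of the transverse displacement comparable to an integral longitudinal displacement. Using Hilbert's curve, with thin margins removed, reduces the loss from a power of $R$ to a power of $\log R$.

\begin{lemma}\label{lem:low3}
$F_3(20\cdot4^m)\gg4^m/m^2$ for all integers $m\ge1$.
\end{lemma}
\begin{proof}
Hilbert's curve enumerates the unit cells of $[0,2^m]^2$ by $t=0,\dots,4^m-1$. Consecutive cells share a side, and each aligned block of $4^j$ indices fills a dyadic square of side $2^j$. Let $\gamma(t)$ be the lower left corner of cell $t$.

Call an integer $u\in[0,2^m)$ admissible if $(u\bmod 2^j)\ge\lfloor2^j/(4m)\rfloor$ for $j=1,\dots,m$. At least three quarters of these integers are admissible. Two admissible integers in different dyadic intervals of length $2^j$ differ by at least $\max(1,2^j/(4m))$. Put $\delta=1/(20000m^2)$, and let $\PP$ be the union of the boxes
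$$(20t,20t+\delta)\times\bigl(\gamma(t)+(0,\tfrac12)^2\bigr)$$
for which both coordinates of $\gamma(t)$ are admissible. Then $|\PP|\gg4^m/m^2$, and each box has diameter less than $1$.

Take points $(x,y)$ and $(x',y')$ in the boxes with indices $t<t'$, and put $\tau=t'-t$. If $4^{i-1}<\tau\le4^i$, then $y,y'$ lie in equal or adjacent squares of side $2^i$, so $|y-y'|^2\le5\cdot4^i<20\tau$. If $j$ is maximal such that $t,t'$ lie in different blocks of length $4^j$, then $\tau<4^{j+1}$ and $|y-y'|\ge2^j/(8m)$, so $|y-y'|^2>\tau/(256m^2)$.

Let $s=x'-x$, and let $D$ be the distance between the two points. Then $|s-20\tau|<\delta$ and $D-s=|y-y'|^2/(D+s)$. From $D+s\ge38\tau$ we get $D-s<0.53$. Consequently $D+s\le42\tau$, and $D-s>1/(10752m^2)>\delta$. Thus $20\tau<D<20\tau+1$.
\end{proof}

\begin{theorem}\label{thm:three}
$R/\log^2R\ll F_3(R)\le R$ for all $R\ge2$.
\end{theorem}

\section{High dimensions}\label{sec:high}

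Suppose that a set avoiding integral distances has volume close to $R^{d/2}$. We show that its squared distances have many large Fourier coefficients. This forces a large subset to be almost invariant under many dilations, and hence to spread in the same directions at widely different scales. For such a set the distances are well distributed modulo one, which is absurd.

\subsection{Conventions and a reduction}

We choose, in this order, a large integer $L$, with $T=\log L$; a small number $c\le1/T$; and a dimension $d\ge\max(100/c,1000L^4)$. Both $L$ and $c$ will be absolute. Implied constants do not depend on them.

Assume, for a contradiction, that $F_d(R_0)>R_0^{(1-c)d/2}$ for arbitrarily large $R_0$. Take an open set $\PP$ that witnesses this and whose closure avoids integral distances. Among all balls of radius $\rho\ge1$, let $B(z,R)$ maximize $|\PP\cap B(z,\rho)|/\rho^{(1/2-c)d}$. The maximum exceeds $R_0^{cd/2}$, so $R\to\infty$ with $R_0$. We may therefore take $R$ as large as we like in terms of $L,c,d$. Translate so that $z=0$, and put
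$$A=\PP\cap B(0,R),\qquad \ell=\log R,\qquad K=R^{cd}\ge R^{100}.$$
Then
\begin{equation}\label{eq:frost}
|A|\ge R^{d/2}/K,\qquad|A\cap B(x,\rho)|\le(\rho/R)^{(1/2-c)d}|A|\quad(x\in\R^d,\ \rho\ge1).
\end{equation}
We call an open set $E\subseteq A$ \emph{large} if $|E|\ge K^{-O(1)}|A|$. An equation $a=K^{O(1)}b$ means that $|\log(a/b)|=O(\log K)$.

\subsection{Large Fourier coefficients}

Fix a smooth function $0\le w\le1$, supported in $[\frac14,2]$ and equal to $1$ on $[\frac12,1]$.

\begin{lemma}\label{lem:freq}
Let $X,Y$ be independent and uniform on a large set $E$, and let $\beta(t)=\EE\,e(t|X-Y|^2)$. There is a positive $\kappa=O(c)$ with the following properties.
\begin{itemize}
\item[(i)] The set $\Omega=\{t\in[\frac1{16R},R^{\kappa-1}]:|\beta(t)|\ge1/R\}$ has measure at least $R^{-3/2-\kappa}$.
\item[(ii)] There are $r\in[R^{1-\kappa},2R]$ and an integer $1\le k\le16R^\kappa$ with
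$$\bigl|\EE\,w(|X-Y|/r)\,e(k|X-Y|)\bigr|\ge R^{-2\kappa}.$$
\item[(iii)] $|E|=K^{O(1)}R^{d/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\kappa$ be a sufficiently large multiple of $c$, and put $t_1=R^{\kappa-1}$. Expanding $|X-Y|^2$ and applying Plancherel's theorem gives
\begin{equation}\label{eq:planch}
|\beta(t)|\le|2t|^{-d/2}|E|^{-1}\le(t_1/|t|)^{d/2}R^{-10}.
\end{equation}
So $|X-Y|^2$ has the continuous density $p(q)=\int\beta(t)e(-tq)\,dt$, which vanishes at the positive squares.

Write $\alpha_k=\EE\,w(|X-Y|/r)e(k|X-Y|)$. By (\ref{eq:frost}), the event $|X-Y|\le R^{1-\kappa}$ has probability at most $\frac12$. A dyadic decomposition thus provides $r\in[R^{1-\kappa},2R]$ with $\alpha_0\ge1/(2\ell)$. We have
$$\alpha_k=\int\beta(t)\Theta_k(t)\,dt,\qquad\Theta_k(t)=\int2\rho\,w(\rho/r)\,e(k\rho-t\rho^2)\,d\rho .$$
By Appendix~\ref{app:osc}, $|\Theta_k(t)|\ll k^{-2}$ if $|k|>8|t|r$, and always $|\Theta_k(t)|\ll r|t|^{-1/2}$. Hence
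$$\sum_{k\ne0}|\Theta_k(t)|\ll1+R^2|t|^{1/2}\,1_{\{|t|\ge1/(16R)\}} .$$
By (\ref{eq:planch}), the range $|t|>t_1$ contributes $O(R^{-8})$ to $\sum_{k\neq0}|\alpha_k|$, and this series converges. Poisson summation for the function $2\rho\,p(\rho^2)w(\rho/r)$, which vanishes on $\Z$, gives $\sum_k\alpha_k=0$. Therefore
$$\frac1{2\ell}\le\sum_{k\ne0}|\alpha_k|\ll t_1+R^2t_1^{1/2}\bigl(|\Omega|+t_1/R\bigr),$$
which proves (i). The terms with $|k|>16R^\kappa\ge8t_1r$ contribute only $O(t_1)$, and $|\alpha_{-k}|=|\alpha_k|$, so (ii) follows too. For (iii), combine (\ref{eq:frost}) with the first inequality of (\ref{eq:planch}) at a point of $\Omega$.
\end{proof}

\subsection{Additive structure}

We use two standard facts about nonempty bounded open sets in $\R^d$, both contained in \cite{Tao}. Let $K'\ge2$.
\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers theorem.} If $\|1_A*1_A\|_2^2\ge|A|^3/K'$, then there is an open $E\subseteq A$ with $|E|\ge K'^{-O(1)}|A|$ such that $D=E-E$ satisfies $|D+D+D+D|\le K'^{O(1)}|E|$.
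\item \emph{Ruzsa's covering lemma.} If $|U+V|\le K'|V|$, then at most $K'$ translates of $V-V$ cover $U$.
\end{itemize}

\begin{lemma}\label{lem:add}
There are a large set $E$ and a set $J$ of at least $\ell/3$ integers in $[0,0.9\ell]$ such that
\begin{equation}\label{eq:sum}
|E+\lambda E+[-1,1]^d|\le K^{O(1)}R^{d/2}
\end{equation}
holds for $\lambda=1$ and, for each $j\in J$, for some $\lambda\in(e^{-j-1},e^{-j}]$.
\end{lemma}
\begin{proof}
Say that a bounded open set $S$ is \emph{dual} to a large set $E$ if some function $g$ with $|g|\le1_S$ satisfies
$$\int_E|\hat g|^2\ge R^{-2}|S|^2|E|.$$
The ball $B(0,1/(8R))$ is dual to $E$, with $g=1_S$. If $t$ belongs to the set $\Omega$ of $E$, then $S=2tE$ is dual to $E$. Indeed, for $g(2ty)=e(t|y|^2)1_E(y)$, the mean of $|\hat g|$ over $E$ is at least $|S||\beta(t)|$. In this case $|S||E|=K^{O(1)}$, by Lemma~\ref{lem:freq}(iii).

First take $E=A$ and $S=2tA$. Then
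$$\|1_S*1_S\|_2^2\ge\int|\hat g|^4\ge R^{-4}|S|^4|A|\ge K^{-O(1)}|S|^3 .$$
After rescaling, the Balog--Szemer\'edi--Gowers theorem gives a large set $E$ for which $D=E-E$ has a fourfold sum of measure $K^{O(1)}|E|$. From now on $E$, $\Omega$ and $\kappa$ refer to this set.

Let $t_0=\max\Omega$ and $S=2t_0E$. Let $S'$ be the ball above or a set $2tE$ with $t\in\Omega$, and let $g,g'$ be the functions belonging to $S,S'$. We have
$$\int_D\int_{\R^d}|\hat g(x)|^2|\hat g'(x-a)|^2\,dx\,da\ge R^{-4}|S|^2|S'|^2|E|^2 .$$
For each $a$ the inner integral is at most $\|1_S*1_{S'}\|_2^2$. This norm is therefore at least $K^{-O(1)}|S||S'|^2$, and it is at most $|S||S'|\sup(1_S*1_{S'})$. So for some $z$ the set $S''=S'\cap(z-S)$ has measure at least $K^{-O(1)}|S'|$. Since $|S'+S'|\le K^{O(1)}|S'|$, the covering lemma shows that $K^{O(1)}$ translates of $S''-S''\subseteq2t_0D$ cover $S'$.

Thus $K^{O(1)}$ translates of $D$ cover each set $(t/t_0)E$ with $t\in\Omega$. They also cover the ball of radius $R^{-\kappa}/16$, and hence, with a larger exponent, the cube $[-1,1]^d$. This proves (\ref{eq:sum}) for $\lambda=1$ and for every positive difference $\lambda$ of two elements of $\Omega'=\Omega/t_0$.

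Let $J$ consist of the integers $j\in[0,0.9\ell]$ for which such a difference lies in $(e^{-j-1},e^{-j}]$. A subset of $\Omega'\subseteq(0,1]$ of diameter at most $e^{-j}$ splits into three pieces of diameter at most $e^{-j-1}$, and no splitting is needed if $j\notin J$. So $R^{-1/2-2\kappa}\le|\Omega'|\le3^{\#J}e^{-0.9\ell}$, which gives $\#J\ge\ell/3$.
\end{proof}

\subsection{The covariance profile}

Let $V$ be a bounded random vector and $Z$ an independent standard Gaussian vector in $\R^d$. For real $x$ define
$$\Gamma_V(x)=\EE\Cov(Z\mid V+e^xZ)=e^{-2x}\,\EE\Cov(V\mid V+e^xZ).$$
This matrix records the directions in which $V$ spreads at scale $e^x$. Let $I_V(x)$ be the mutual information between $V$ and $V+e^xZ$. Let $H_V(x)$ be the Shannon entropy of the cube of the grid $e^x\Z^d$ that contains $V$. We use the same notation with the law of $V$ as subscript, and write $\preceq$ for the semidefinite order. We need four properties.
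\begin{itemize}
\item[(a)] $0\preceq\Gamma_V(x)\preceq\Id$ and $e^{2x}\Gamma_V(x)\preceq\Cov V$.
\item[(b)] $\EE\,\Gamma_{V\mid U}\preceq\Gamma_V$, where $\Gamma_{V\mid U}$ is the profile of the conditional law of $V$ given $U$. In particular $\Gamma_V\preceq\Gamma_{V+V'}$ for independent $V,V'$.
\item[(c)] $I_V(x)=\int_x^\infty\tr\Gamma_V$.
\item[(d)] $I_V(x)=H_V(x)+O(d)$.
\end{itemize}
Properties (a) and (b) follow from the law of total covariance. Property (c) is the identity of \cite{GSV} between mutual information and minimum mean square error, and (d) is checked in Appendix~\ref{app:ent}. For the trace norm of symmetric matrices we also note that
\begin{equation}\label{eq:norm}
N\preceq\Delta,\quad 0\preceq\Delta\quad\Longrightarrow\quad\|N\|_1\le2\tr\Delta-\tr N,
\end{equation}
because $N=\Delta-(\Delta-N)$.

Let $X$ be uniform on the set $E$ of Lemma~\ref{lem:add}, and put $\Gamma=\Gamma_X$, $I=I_X$. By (d), (\ref{eq:frost}) and (\ref{eq:sum}),
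\begin{equation}\label{eq:I}
I(x)\ge\frac{(\ell-x)d}2-O(c\ell d)\ \ (0\le x\le\ell),\qquad I(0)\le\frac{\ell d}2+O(c\ell d),\qquad I(\ell)=O(d).
\end{equation}
Let $X'$ be any random vector in $E$ independent of $X$, and let $V=X+\lambda X'$ with $\lambda$ as in (\ref{eq:sum}). Then $I_V(0)\le\ell d/2+O(c\ell d)$, so by (b) and (c)
\begin{equation}\label{eq:V}
\Gamma_V-\Gamma\succeq0,\qquad\int_0^\infty\tr(\Gamma_V-\Gamma)=O(c\ell d).
\end{equation}
We smooth the profile by putting $M(x)=\frac1T\int_{x-T}^x\Gamma$. The function $M$ is $(d/T)$-Lipschitz in the trace norm.

\begin{lemma}\label{lem:const}
There are $x_0\in[0.04\ell,0.5\ell]$ and a matrix $0\preceq M_*\preceq\Id$ with $\tr M_*\ge d/3$ such that the integral of $\|M(x)-M_*\|_1$ over each of the two intervals of radius $\ell/100$ around $x_0$ and $\ell-x_0$ is $O(\ell d/T)$.
\end{lemma}
\begin{proof}
Let $\lambda=e^{-h}$ be the number attached to some $j\in J$, and let $X'$ be a copy of $X$. By (b), $\Gamma(x+h)=\Gamma_{\lambda X'}(x)\preceq\Gamma_V(x)$. So (\ref{eq:norm}), (\ref{eq:V}) and (\ref{eq:I}) give
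$$\int_0^{\ell-h}\|\Gamma(x+h)-\Gamma(x)\|_1\,dx\le O(c\ell d)+I(0)-I(\ell-h)-I(h)+I(\ell)\le O(c\ell d).$$
It follows that $\int_0^{\ell-h}\tr\Gamma\ge I(h)-O(c\ell d)\ge(\ell-h)d/2-O(c\ell d)$. We pass to $M$ and use its Lipschitz bound and $c\le1/T$. For every $h$ in $\HH=\bigcup_{j\in J}[j,j+1]$ we obtain
\begin{equation}\label{eq:shift}
\int_0^{\ell-h}\|M(x+h)-M(x)\|_1\,dx\ll\frac{\ell d}T,\qquad\int_0^{\ell-h}\tr M\ge\frac{(\ell-h)d}2-O\Bigl(\frac{\ell d}T\Bigr).
\end{equation}

Put $\varepsilon=10^{-4}$. Some closed interval of length $\varepsilon\ell$ meets $\HH$ in a set $\HH'$ of measure at least $\varepsilon\ell/3$. The compact set $S=(\HH'-\HH')\cap[0,\infty)$ has measure at least $\varepsilon\ell/3$, and its maximum $s_0$ lies in $[\varepsilon\ell/3,\varepsilon\ell]$. Raikov's theorem \cite{Rai} says that the sum of two nonempty compact subsets of a circle, of normalized measures $a$ and $b$, has measure at least $\min(1,a+b)$. Hence $S+S+S$ covers $\R/s_0\Z$. Adding at most six terms $\pm s_0$, we see that every $s$ with $|s|\le\varepsilon\ell$ is a sum of at most nine elements of $\HH'-\HH'$.

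Fix $h_0\in\HH'$, and put $x_0=(\ell-h_0)/2$ and $W=[10\varepsilon\ell,2x_0-10\varepsilon\ell]$. Then $0.049\ell\le x_0\le0.5\ell$. Starting at $x\in W$, we reach $x+s$ by at most nine moves $y\mapsto y+h\mapsto y+h-h'$ with $h,h'\in\HH'$. All of them stay in the range of (\ref{eq:shift}). So $\int_W\|M(x+s)-M(x)\|_1dx\ll\ell d/T$ for $|s|\le\varepsilon\ell$. Any shift within $W$ consists of at most $1/\varepsilon$ such steps, and therefore
$$\int_W\int_W\|M(x)-M(y)\|_1\,dx\,dy\ll\ell^2d/T .$$
Choose $M_*=M(y)$ with $\int_W\|M-M_*\|_1\ll\ell d/T$. This covers the interval around $x_0$. Since $x_0+h_0=\ell-x_0$, the shift by $h_0$ in (\ref{eq:shift}) covers the other one. Finally, the second part of (\ref{eq:shift}) gives $2x_0\tr M_*\ge x_0d-20\varepsilon\ell d-O(\ell d/T)$, so $\tr M_*\ge d/3$ if $L$ is large.
\end{proof}

\subsection{Tame measures}

Lemma~\ref{lem:const} is a statement on average, whereas we need control in every cube. Put $m=\lfloor\ell/T\rfloor$. For a measure $\nu$, a \emph{cube of level $j$} is a half-open cube $Q$ of the grid $L^j\Z^d$ with $\nu(Q)>0$. Let $\nu_Q$ be the normalized restriction of $\nu$ to $Q$, with barycenter $b_Q$ and covariance matrix $C_Q$, and put
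$$M_Q=\frac1T\int_{(j-1)T}^{jT}\Gamma_{\nu_Q}.$$
The \emph{children} of $Q$ are the cubes of level $j-1$ in it; for $j=0$ they are its points. We call $\nu$ \emph{tame} if every cube of every level $0\le j\le m$ satisfies
$$\int\exp\bigl(\xi\cdot(y-b_Q)\bigr)\,d\nu_Q(y)\le\exp(L^{2j}|\xi|^2)\qquad(\xi\in\R^d).$$
Then $C_Q\preceq2L^{2j}\Id$, and the fourth moment of $\xi\cdot(y-b_Q)$ is $O(L^{4j}|\xi|^4)$. A level $1\le j\le m$ is \emph{sound} for $\nu$ if $\|M_Q-M(jT)\|_1\le d/100$ for all cubes $Q$ of that level.

\begin{lemma}\label{lem:tame}
The uniform probability measure $\mu$ on $E$ is a finite positive combination of tame probability measures on $E$, plus a positive remainder of mass less than $1/R$. For each of these tame measures, all but $O(m/T)$ levels are sound.
\end{lemma}
\begin{proof}
Start with a measure $\mu'\le\mu$ of mass at least $1/R$, and modify it at the levels $j=0,\dots,m$ in turn.

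In each cube $Q$ of level $j$, multiply the measure on each child $U$ by $\exp(-|b_U-a|^2/(2L^{2j}))$, where $a=a(Q)$ maximizes the mass that remains. Comparison with the center of $Q$ shows that a proportion at least $e^{-d/8}$ remains. Comparison with $a+L^{2j}\xi$ shows that, for the new normalized weights,
$$\EE_U\exp\bigl(\xi\cdot(b_U-a)\bigr)\le\exp(L^{2j}|\xi|^2/2)\qquad\text{for all }\xi .$$
In particular $a$ is the new barycenter of $Q$. Next, if $j\ge1$, divide the cubes of level $j$ into those with $\|M_Q-M(jT)\|_1\le d/100$ and the others, and discard the class of smaller mass.

Later steps multiply whole cubes of level $j$ by constants, so they do not change the normalized restrictions to these cubes. Multiplying the conditional exponential moments along the levels shows that the final measure is tame. It is at most $\mu'$ and has a proportion at least $(e^{-d/8}/2)^{m+1}$ of its mass. We subtract it from $\mu'$ and repeat. Starting from $\mu$, this gives the required decomposition after finitely many steps.

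Let $\nu$ be one of the normalized pieces. Then $\nu\le Re^{O(dm)}\mu$, so
$$H_\nu(0)\ge\ell d/2-O(\ell d/T),\qquad H_\nu(mT)=O(dT).$$
Let $X'$ have law $\nu$ and be independent of $X$. Let $V=X+X'$, and let $Q$ be the cube of level $j$ containing $X'$. By (b), the matrix $\Delta_Q=\Gamma_{V\mid Q}-\Gamma$ satisfies
$$0\preceq\Delta_Q,\qquad\Gamma_{\nu_Q}-\Gamma\preceq\Delta_Q,\qquad\EE\Delta_Q\preceq\Gamma_V-\Gamma .$$
By (c) and (d), $\EE\int_{(j-1)T}^{jT}\tr\Gamma_{\nu_Q}=H_\nu((j-1)T)-H_\nu(jT)+O(d)$. We apply (\ref{eq:norm}) and sum over $j$. With (\ref{eq:I}) and (\ref{eq:V}) this yields
$$T\sum_{j=1}^m\EE\|M_Q-M(jT)\|_1\le O(c\ell d)+I(0)-H_\nu(0)+O(dT+dm)\ll\frac{\ell d}T .$$
By construction, at a level that is not sound every cube has $\|M_Q-M(jT)\|_1>d/100$. So there are $O(m/T)$ such levels.
\end{proof}

\subsection{Cancellation independent of the dimension}

\begin{lemma}\label{lem:dol}
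Let $L\ge30$ and $d\ge1000L^4$. There are $\theta,\eta>0$, depending only on $L$, with the following property. Let $\nu,\nu'$ be tame, with cubes $P,P'$ of levels $i_1,j_1\le m$. Let $\Pi$ be the orthogonal projection onto a hyperplane. Let $t>0$, and let $u$ be the integer with $\theta/L<t\sqrt d\,L^u\le\theta$. Suppose that there are $N$ integers $i\in[0,i_1]$ with $0\le u-i\le j_1$ such that
\begin{equation}\label{eq:cov}
\tr(C_QC_{Q'})\ge L^{2u-4}d/15
\end{equation}
for all cubes $Q$ of level $i$ for $\nu$ and $Q'$ of level $u-i$ for $\nu'$. Then, whenever $|f|,|g|\le1$,
$$\Bigl|\iint f(x)g(y)\exp(\mathrm it\,\Pi x\cdot y)\,d\nu_P(x)\,d\nu'_{P'}(y)\Bigr|\ll_Le^{-\eta N}.$$
\end{lemma}
\begin{proof}
An integer $q\ge3$ will be chosen below in terms of $L$. Fix one of the given levels with $i\ge q$, and put $j=u-i$ and $\theta_*=t\sqrt d\,L^u$.

\emph{One pair of cubes.} Fix $Q,Q'$ as in (\ref{eq:cov}). Let $U\subseteq Q$ be a $\nu_Q$-random cube of level $i-q$, and put $a=b_U-b_Q$. Then
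$$C_Q-2L^{2(i-q)}\Id\preceq\Cov a\preceq2L^{2i}\Id .$$
The matrix $\Cov a-\Cov(\Pi a)$ has rank at most two. So, with $\gamma=L^{-4}/20$,
$$\tr\bigl(\Cov(\Pi a)\,C_{Q'}\bigr)\ge L^{2u}\bigl(L^{-4}d/15-4L^{-2q}d-8\bigr)\ge\gamma L^{2u}d .$$
Let $a,a'$ be independent copies, let $y,y'$ be independent with law $\nu'_{Q'}$, and put $W=t\,\Pi(a-a')\cdot(y-y')$. Then $\EE W^2\ge4\gamma\theta_*^2$. Tameness and $|a-a'|\le\sqrt d\,L^i$ give $\EE W^4\ll\theta_*^4$. If $\theta\le\frac12$ is small in terms of $L$, it follows that
$$\EE\cos W\le1-2\gamma\theta_*^2+O(\theta_*^4)\le1-\gamma\theta^2/L^2 .$$
Let $\mathcal K$ be the operator with kernel $\exp(\mathrm it\,\Pi a\cdot y)$ from the $L^2$ space of $U$ to $L^2(\nu'_{Q'})$. As $\|\mathcal K\|^4\le\tr(\mathcal K^*\mathcal K)^2=\EE\cos W$, we have $\|\mathcal K\|\le1-\zeta$, where $\zeta>0$ depends on $L$ but not on $q$ or $d$.

\emph{A recursion.} For a cube $U\subseteq P$ put
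$$\Phi_U(y)=\int f(x)\exp\bigl(\mathrm it\,\Pi(x-b_U)\cdot y\bigr)\,d\nu_U(x),$$
and regard points $x$ as cubes of level $-1$, with $\Phi_x=f(x)$. Averaging over the children $U'$ of $U$ gives
\begin{equation}\label{eq:rec}
\Phi_U(y)=\EE_{U'}\exp\bigl(\mathrm it\,\Pi(b_{U'}-b_U)\cdot y\bigr)\Phi_{U'}(y).
\end{equation}
Let $Y$ have law $\nu'_{P'}$, and let $z_k^2=\EE|\Phi_U(Y)|^2$, where $U$ is an independent $\nu_P$-random cube of level $k$. Then $1\ge z_{-1}\ge z_0\ge\cdots$, and the integral in the lemma has modulus at most $z_{i_1}$.

Let $Q'$ be the cube of level $j$ containing $Y$, and let $\bar\Phi_U$ be the mean of $\Phi_U$ over $Q'$. Put $v_k^2=\EE|\Phi_U(Y)-\bar\Phi_U|^2$ for $U$ of level $k$, so that $v_{-1}=0$. In (\ref{eq:rec}), replace $\Phi_{U'}(Y)$ by $\bar\Phi_{U'}$, and then $Y$ by $b_{Q'}$ in the exponential. The result is constant on $Q'$. Since the mean is the best constant approximation, and since $|b_{U'}-b_U|\le\sqrt d\,L^k$ and $C_{Q'}\preceq2L^{2j}\Id$, we obtain
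$$v_k\le v_{k-1}+\sqrt2\,t\sqrt d\,L^{k+j}z_{k-1}\le v_{k-1}+L^{k-i}z_{k-1}.$$
Now iterate (\ref{eq:rec}) from level $i$ down to level $i-q$, replace $\Phi_U$ by $\bar\Phi_U$ there, and apply the bound for $\mathcal K$ on each pair $Q,Q'$. This gives
\begin{equation}\label{eq:z}
z_i\le(1-\zeta)z_{i-q}+v_{i-q}\le(1-\zeta)z_{i-q}+\sum_{s=q}^iL^{-s}z_{i-s-1}.
\end{equation}

\emph{Decay.} Choose $q$ with $\sum_{s\ge q}L^{-s}2^{s+1}<\zeta/4$, and then $0<\eta\le\log2$ with $(1-\zeta)e^{\eta q}\le1-\zeta/2$. We may assume $z_{i_1}>0$. By (\ref{eq:z}), for each given level $i\ge q$ there is an $s$ with $1\le s\le i+1$ and $z_{i-s}>e^{\eta s}z_i$. Working downwards from the largest such level, we select disjoint intervals $(i-s,i]$ that cover all of them. Their total length is at least $N-q$, so $z_{i_1}\le e^{-\eta(N-q)}$.
\end{proof}

\subsection{The upper bound for $F_d(R)$}

\begin{theorem}\label{thm:main}
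There are absolute constants $c>0$ and $d_0$ such that
$$F_d(R)\ll_dR^{(1/2-c)d}\qquad\text{for all }d\ge d_0\text{ and }R\ge1 .$$
\end{theorem}
\begin{proof}
We derive a contradiction from the assumption of Subsection~4.1. This proves the theorem with $c/2$ in place of $c$. We may suppose $\kappa\le10^{-3}$.

Apply Lemma~\ref{lem:freq}(ii) to $E$, and decompose both variables by Lemma~\ref{lem:tame}. For two of the tame pieces $\nu,\nu'$, the integral of $w(|x-y|/r)e(k|x-y|)$ against $\nu\times\nu'$ has modulus at least $R^{-2\kappa}/2$. The same then holds for $\nu_P\times\nu'_{P'}$, for some cubes $P,P'$ of levels
$$i_1=\lfloor(x_0+\ell/100)/T\rfloor,\qquad j_1=\lfloor(\ell-x_0+\ell/100)/T\rfloor .$$
Their sides are at most $R^{0.97}$, and the product of their sides is at most $R^{1.02}$. As $w(|x-y|/r)$ does not vanish identically on $P\times P'$, all distances between the two cubes lie in $[r/5,3r]$.

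Let $\rho$ be the distance between the centers of $P$ and $P'$, and let $\Pi$ project onto the hyperplane orthogonal to the line through them. On $P\times P'$ the mixed Hessian of $|x-y|$ equals $-\Pi/\rho+O_d(R^{0.97}/r^2)$. Integrating once in each variable gives real functions $\varphi,\varphi'$ with
$$k|x-y|=\varphi(x)+\varphi'(y)-\frac k\rho\,\Pi x\cdot y+O_d(R^{-0.01+3\kappa}).$$
The factor $w(|x-y|/r)$ varies by only $O_d(R^{-0.03+\kappa})$ there. Taking complex conjugates, we find functions $f,g$ of modulus one with
\begin{equation}\label{eq:big}
\Bigl|\iint f(x)g(y)\exp(\mathrm it\,\Pi x\cdot y)\,d\nu_P\,d\nu'_{P'}\Bigr|\ge R^{-3\kappa},\qquad t=\frac{2\pi k}\rho\in[R^{-1},R^{3\kappa-1}].
\end{equation}
The integer $u$ of Lemma~\ref{lem:dol} thus satisfies $|uT-\ell|\le\ell/200$.

Consider the levels $i$ with $|iT-x_0|\le\ell/200$. There are at least $m/100-1$ of them. For each, $j=u-i$ satisfies $|jT-(\ell-x_0)|\le\ell/100$; in particular $i\le i_1$ and $1\le j\le j_1$. If $\|M(x)-M_*\|_1>d/100$ at some point $x$, then this norm exceeds $d/200$ within distance $T/200$ of $x$. By Lemma~\ref{lem:const}, this happens at $x=iT$ or $x=jT$ for only $O(m/T)$ of our levels. By Lemma~\ref{lem:tame}, there are only $O(m/T)$ for which $i$ is not sound for $\nu$ or $j$ is not sound for $\nu'$.

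We now fix $L$ so large that at least $m/200$ levels remain. For these, all cubes $Q,Q'$ of levels $i,j$ have $M_Q$ and $M_{Q'}$ within $d/50$ of $M_*$ in the trace norm. All three matrices lie between $0$ and $\Id$, so
$$\tr(M_QM_{Q'})\ge\tr(M_*^2)-\frac d{25}\ge\frac d9-\frac d{25}\ge\frac d{15}.$$
By (a), $C_Q\succeq L^{2i-2}M_Q$ and $C_{Q'}\succeq L^{2j-2}M_{Q'}$. Hence (\ref{eq:cov}) holds. Lemma~\ref{lem:dol} now bounds the integral in (\ref{eq:big}) by $O_L(R^{-\eta/(200T)})$. Here $\eta$ and $T$ depend only on $L$, while $\kappa=O(c)$. If $c$ is so small that $3\kappa<\eta/(200T)$, this contradicts (\ref{eq:big}) for large $R$.
\end{proof}

Together with (\ref{eq:discrete}), the two theorems give bounds for the discrete problem that are uniform in $\delta$.

\begin{corollary}
For $R\ge1$ and $0<\delta<\frac12$ we have $N_3(R,\delta)\ll\delta^{-3}R$, and $N_d(R,\delta)\ll_d\delta^{-d}R^{(1/2-c)d}$ for $d\ge d_0$.
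\end{corollary}

\section{Conclusion}\label{sec:concl}

We have studied how far apart the components of a set without integral distances must spread if its volume is to be large. In three dimensions the least diameter that accommodates a large volume $V$ lies between $V$ and $O(V\log^2V)$. In high dimensions the diameter must be at least of order $V^{(2+c)/d}$. By Example~\ref{ex}, the order $V^{2/d}$ would suffice if the forbidden distances could be moved by an arbitrarily small fixed amount.

The order of $F_d(R)$ remains open. The constant $c$ produced by our proof is very small, Theorem~\ref{thm:main} says nothing for $4\le d<d_0$, and a factor $\log^2R$ separates the two bounds for $d=3$. We expect the lower bounds to be the correct ones.

\begin{conjecture}
$F_3(R)$ has order $R/\log^2R$, and $F_d(R)$ has order $R$ for every $d\ge4$.
\end{conjecture}

\appendix
\section{Appendix}

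\subsection{The oscillatory integrals}\label{app:osc}

The amplitude $2\rho\,w(\rho/r)$ of $\Theta_k(t)$ is supported in $[r/4,2r]$, and its $j$th derivative is $O(r^{1-j})$ for $j\le2$. The phase $k\rho-t\rho^2$ has second derivative $-2t$. So van der Corput's lemma gives $|\Theta_k(t)|\ll r|t|^{-1/2}$.

If $|k|>8|t|r$, then on the support the first derivative of the phase has modulus at least $|k|/2$, and the second is $O(|k|/r)$. Each integration by parts gains a factor $O(1/(|k|r))$. After two of them, $|\Theta_k(t)|\ll r^2(|k|r)^{-2}=k^{-2}$.

\subsection{Mutual information and grid entropy}\label{app:ent}

By scaling we may assume $x=0$. Let $Q$ be the unit grid cube containing $V$, and let $W=V+Z$. The chain rule for mutual information gives
$$I_V(0)=H(Q)-H(Q\mid W)+I(V;W\mid Q).$$
Given $Q$, each coordinate of $V$ has variance at most $\frac14$. The capacity formula for the Gaussian channel then bounds the last term by $\frac d2\log\frac54$. Moreover, each coordinate of the index of $Q$ differs from the integer part of the corresponding coordinate of $W$ by an integer of expected modulus $O(1)$. Such an integer has entropy $O(1)$, so $H(Q\mid W)=O(d)$. This proves (d).

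\end{document}
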